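\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{gonchar}{Theorem 1}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\Xo}{X^{\mathrm o}}
\newcommand{\hX}{\widehat X}
\newcommand{\hXo}{\widehat X^{\mathrm o}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\title[A short proof of the boundary cross theorem]
{A short proof of the boundary cross theorem\\ for separately holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
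\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Cross theorem, holomorphic extension, plurisubharmonic measure, Carleman formula.}

\begin{document}

\begin{abstract}
Let $X$ be the $N$-fold cross formed from domains $D_j\subset\C^{n_j}$ and open,
$\cC^2$ smooth pieces $A_j$ of their boundaries. Pflug and Nguy\^en proved that a
continuous, separately holomorphic function on $X$ extends to the set where the
plurisubharmonic measures of the $A_j$ have sum less than $1$. We give a short,
self-contained proof. The Hahn--Banach theorem turns the Two-Constant Theorem into
a Carleman formula on each $D_j$, and the product of these formulas defines the
extension. No earlier cross theorem, no pseudoconvexity and no induction on $N$
is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

We begin with the definitions, which are those of Pflug and Nguy\^en \cite{pn1}.
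We write $|g|_M:=\sup_M|g|$, and $\Vert\mu\Vert$ is the total variation of a
complex measure $\mu$.

\subsection{Plurisubharmonic measures}
For an open set $\Omega\subset\C^n$ and $E\subset\partial\Omega$, let
$\cU(E,\Omega)$ be the family of plurisubharmonic functions $u\le1$ on $\Omega$
whose upper limit at each point of $E$ is at most $0$. If $\Omega$ is bounded,
$\omega(\cdot,E,\Omega)$ is the upper semicontinuous regularization of
$\sup\cU(E,\Omega)$, extended to $E$ by taking upper limits. It is
plurisubharmonic on $\Omega$ and upper semicontinuous on $\Omega\cup E$, with
values in $[0,1]$.

Call $(D,A)$ a {\it smooth pair} if $D\subset\C^n$ is a domain, $A$ is a nonempty
open subset of $\partial D$, and $D$ is {\it locally $\cC^2$ smooth on $A$}. The
last condition means that near each $\zeta\in A$ the domain is given by $\rho<0$,
where $\rho$ is a real $\cC^2$ function with $d\rho(\zeta)\ne0$. An
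{\it exhaustion} of $(D,A)$ consists of bounded open sets $\Omega_k\nearrow D$ and
relatively open sets $E_k\nearrow A$ such that $E_k\subset\partial\Omega_k$, and
such that each point of $A$ has a neighborhood $V$ in $\C^n$ with
$V\cap D=V\cap\Omega_k$ for some $k$. The {\it plurisubharmonic measure} of $A$
relative to $D$ is
\begin{equation}\label{defomega}
\omega(z,A,D):=\lim_{k\to\infty}\omega(z,E_k,\Omega_k),\qquad z\in D\cup A.
\end{equation}
Proposition \ref{measure} shows that the limit exists and is the same for all
exhaustions.

\subsection{Cross and separate holomorphicity}
Let $N\ge2$ and let $(D_j,A_j)$, $j=1,\dots,N$, be smooth pairs. Put
$\bA:=A_1\times\dots\times A_N$. The associated {\it $N$-fold cross} is
\[
X:=\bigcup_{j=1}^N A_1\times\dots\times A_{j-1}\times(D_j\cup A_j)\times
A_{j+1}\times\dots\times A_N .
\]
Writing $D_j$ in place of $D_j\cup A_j$ gives the set $\Xo$. A function $f$ on $X$
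is {\it separately holomorphic}, $f\in\cO_s(\Xo)$, if for every $j$ and
$a\in\bA$ the {\it slice}
\[
f_{j,a}(z_j):=f(a_1,\dots,a_{j-1},z_j,a_{j+1},\dots,a_N),\qquad z_j\in D_j\cup A_j,
\]
is holomorphic on $D_j$. Finally, with
$\omega(z):=\sum_{j=1}^N\omega(z_j,A_j,D_j)$, put
\[
\hX:=\Big\{z\in\prod_{j=1}^N(D_j\cup A_j):\ \omega(z)<1\Big\},\qquad
\hXo:=\hX\cap\prod_{j=1}^N D_j .
\]

\subsection{Motivations and earlier work}
The classical cross theorem concerns sets $A_j$ lying inside $D_j$; see
\cite{az,jp}. For sets on the boundary, special cases due to Malgrange--Zerner,
Komatsu and Dru\.zkowski were followed by a general result for planar factors.
Here $X$ and $\hX$ are defined as above, using harmonic measure.

\begin{gonchar}[Gonchar \cite{go1,go2}]
For Jordan domains $D_j\subset\C$ and nonempty open sets
$A_j\subset\partial D_j$, each $f\in\cC(X)\cap\cO_s(\Xo)$ has exactly one
extension in $\cC(\hX)\cap\cO(\hXo)$.
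\end{gonchar}

Pflug and Nguy\^en \cite{pn1} carried this over to pseudoconvex domains of any
dimension. They apply Theorem 1 on planar slices, which they control by uniform
estimates of Poisson kernels. They then use a mixed cross theorem, proved with
doubly orthogonal bases, together with the classical cross theorem, several
gluing procedures and a double induction.

In \cite{pn2} they treated $2$-fold crosses in arbitrary complex manifolds, under
weaker assumptions on $f$ and on the boundary. That proof still uses Theorem 1,
slicing and the mixed cross theorem, and it adds Rosay's theorem on holomorphic
discs. The more general theory of Nguy\^en \cite{nv} avoids doubly orthogonal
bases. It rests on Poletsky's theory of discs, Rosay's theorem and the
one-dimensional boundary cross theorem of \cite{pn3}.

Our aim is a proof that needs none of these tools.

\subsection{The main result}
The following is the Main Theorem of \cite{pn1}, with the hypothesis of
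pseudoconvexity left out. That this hypothesis is superfluous is known from
\cite{pn2}; our contribution is the proof.

\begin{main}
Let $(D_j,A_j)$, $j=1,\dots,N$, be smooth pairs. Then $X\subset\hX$, and every
$f\in\cC(X)\cap\cO_s(\Xo)$ is the restriction of exactly one function
$\hat f\in\cC(\hX)\cap\cO(\hXo)$. If $|f|_X<\infty$, then
\begin{equation}\label{mainest}
|\hat f(z)|\le|f|_{\bA}^{1-\omega(z)}\,|f|_X^{\omega(z)},\qquad z\in\hX .
\end{equation}
\end{main}

Here is an outline. Given $z\in\hX$, choose $\theta_j>\omega(z_j,A_j,D_j)$ with
$\theta:=\sum\theta_j<1$. The dual form of the Two-Constant Theorem provides
measures $\mu_j^k$ on $A_j$, of norm at most $2^{k\theta_j}$, which reproduce the
value of a holomorphic function at $z_j$ with error $O(2^{k(\theta_j-1)})$. We set
\begin{equation}\label{formula}
\hat f(z):=\lim_{k\to\infty}\int_{\bA}f\,d(\mu_1^k\otimes\dots\otimes\mu_N^k).
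\end{equation}
Exchanging one factor for another such measure changes the integral by the error
of that factor times the norms of the others, hence by $O(2^{k(\theta-1)})$. This
one estimate shows that the limit exists, is independent of all choices, and is
continuous and holomorphic in $z$.

The closest earlier argument is Gonchar's. He obtains the extension as a limit of
integrals over $\bA$ with explicit Carleman kernels, built from conjugate harmonic
functions, and \eqref{formula} follows his scheme. The duality that replaces these
kernels is familiar in optimal recovery \cite{mo,mr}; for its link with the
Two-Constant Theorem in the plane see \cite{ak}. The dyadic summation is in the
spirit of real interpolation \cite{lp}, and functional analysis entered the
classical cross theorem with Zahariuta's Hilbert space method \cite{za}. What we
have not seen elsewhere is the observation that arbitrary Hahn--Banach measures,
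chosen with no regard to their dependence on $z$, suffice for a cross theorem.

Section 2 establishes three elementary facts about one smooth pair. Section 3
constructs the measures and proves the estimate just described. Section 4 contains
the proof of the Main Theorem and some remarks. Apart from the basic properties of
holomorphic and (pluri)subharmonic functions (see \cite{kl}), we use only the
Hahn--Banach theorem and the Riesz representation theorem.

\section{Auxiliary results}

In this section $(D,A)$ is a smooth pair, $\omega:=\omega(\cdot,A,D)$, and
\[
\cH(D,A):=\cC(D\cup A)\cap\cO(D).
\]
For a given exhaustion we write $\omega_k:=\omega(\cdot,E_k,\Omega_k)$.

\subsection{Boundary behavior of the plurisubharmonic measure}
The next statement corresponds to Propositions 3.2 and 3.3 of \cite{pn1}. Since
plurisubharmonic functions are subharmonic, the classical exterior ball barrier is
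enough to prove it.

\begin{prop}\label{measure}
The limit \eqref{defomega} exists and does not depend on the exhaustion. Moreover:
\begin{itemize}
\item[1)] $\omega|_D$ is the greatest element of $\cU(A,D)$;
\item[2)] $\omega=0$ on $A$, $\ 0\le\omega<1$ on $D$, and $\omega$ is upper
semicontinuous on $D\cup A$.
\end{itemize}
\end{prop}

\begin{proof}
Members of $\cU(A,D)$ and of $\cU(E_{k+1},\Omega_{k+1})$ restrict to members of
$\cU(E_k,\Omega_k)$. So on $D$ the $\omega_k$ decrease to a plurisubharmonic
function $\omega$, with values in $[0,1]$, which dominates $\cU(A,D)$.

Fix $\zeta\in A$. By $\cC^2$ smoothness, some closed ball $\{|z-c|\le r\}$, $r>0$,
meets $\overline D$ exactly at $\zeta$. The function
\[
b(z):=r^{-2n}-|z-c|^{-2n}
\]
is superharmonic on $\R^{2n}\setminus\{c\}$, vanishes at $\zeta$, and is positive
on $\overline D\setminus\{\zeta\}$. Take an open ball $V$ centered at $\zeta$, so
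small that $V\cap D\subset\Omega_k$ and $\overline V\cap\partial D\subset E_k$ for
all large $k$. Take $C>0$ with $Cb\ge1$ on $\overline D\cap\partial V$. For such
$k$ and $u\in\cU(E_k,\Omega_k)$, the subharmonic function $u-Cb$ has upper limit at
most $0$ at every boundary point of $V\cap D$. The maximum principle gives
$u\le Cb$ there, and so
\[
\omega\le\omega_k\le Cb\qquad\text{on } V\cap D .
\]
Hence $\omega_k(\zeta)=0$ for large $k$, and $\omega(z)\to0$ as $z\to\zeta$. In
particular $\omega|_D\in\cU(A,D)$. This proves 1), and with it the independence of
the exhaustion. Finally $\omega\not\equiv1$ on the domain $D$, so $\omega<1$ by
the maximum principle.
\end{proof}

\subsection{A Two-Constant Theorem on compact sets}

\begin{prop}\label{twoconst}
Let $z^0\in D\cup A$ and $\omega(z^0)<\theta<1$. There are compact sets
$K\subset L$ with $K\subset A$ and $L\subset D\cup A$, and an open neighborhood
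$U\subset L$ of $z^0$ in $D\cup A$, such that $\omega<\theta$ on $U$ and
\begin{equation}\label{tc}
|g(z)|\le|g|_K^{1-\theta}\,|g|_L^{\theta},\qquad z\in U,\ g\in\cH(D,A).
\end{equation}
\end{prop}

\begin{proof}
Let $W_k:=\{z\in\C^n:\ |z|<k,\ \dist(z,\partial D\setminus A)>1/k\}$, where the
distance to the empty set is $+\infty$. The sets $\Omega_k:=D\cap W_k$ and
$E_k:=A\cap W_k$ form an exhaustion. Fix $k$ with $z^0\in W_k$ and
$\omega_k(z^0)<\theta$, and put
\[
K:=\partial D\cap\overline{W_k},\qquad L:=\overline D\cap\overline{W_k},\qquad
U:=\{z\in\Omega_k\cup E_k:\ \omega_k(z)<\theta\}.
\]
Only \eqref{tc} needs checking. Let $m:=|g|_K+\epsilon$ and $M:=|g|_L+2\epsilon$
with $\epsilon>0$. The function $\log^+(|g|/m)/\log(M/m)$ belongs to
$\cU(E_k,\Omega_k)$, so it is less than $\theta$ on $U\cap D$. Thus
$|g|\le m^{1-\theta}M^\theta$ on $U\cap D$, and the same bound is obvious on
$U\cap A\subset K$. Let $\epsilon\to0$.
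\end{proof}

\subsection{A uniqueness theorem}
This is a known fact \cite[Section 3]{pn2}. We prove it by combining the argument
for Rad\'o's theorem with the gluing used in \cite[Proposition 3.8]{pn1}.

\begin{prop}\label{unique}
Let $0<s<1$ and $P:=\{z\in D\cup A:\ \omega(z)<s\}$. If
$g\in\cC(P)\cap\cO(P\cap D)$ vanishes on $A$, then $g\equiv0$.
\end{prop}

\begin{proof}
Given $\zeta\in A$, take an open ball $V$ centered at $\zeta$ with
$V\cap\overline D\subset P$. Extend $\log|g|$ from $V\cap D$ to $V$ by the value
$-\infty$. The result is upper semicontinuous and has the local sub-mean value
property. It equals $-\infty$ on the nonempty open set $V\setminus\overline D$,
hence on all of $V$. So $g$ vanishes near $A$.

Suppose that $g\not\equiv0$ on a component $G$ of $P\cap D$. By the identity
theorem, $\overline G\cap A=\varnothing$. Put $u:=s$ on $G$ and $u:=\omega$ on
$D\setminus G$. Then $u$ is upper semicontinuous, because $\omega\ge s$ on
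$D\cap\partial G$. It is constant on $G$, and at points of $D\setminus G$ it
inherits the sub-mean value inequalities from $\omega$, because $u\ge\omega$. So
$u$ is plurisubharmonic. As $u\le1$ and $u=\omega$ near $A$, we have
$u\in\cU(A,D)$. But $u>\omega$ on $G$, contrary to Proposition \ref{measure}.
\end{proof}

\section{Carleman sequences and a comparison estimate}

\subsection{Carleman sequences}
Let $(D,A)$ be a smooth pair.

\begin{defi}
Let $0\le\theta<1$, and let $K\subset L$ be compact sets with $K\subset A$ and
$L\subset D\cup A$. A {\it Carleman sequence} for a point $z\in L$, with
{\it data} $(\theta,K,L)$, is a sequence $(\mu^k)_{k\ge0}$ of complex Borel
measures on $K$ such that
\begin{equation}\label{carleman}
\Vert\mu^k\Vert\le2^{k\theta},\qquad
\Big|g(z)-\int g\,d\mu^k\Big|\le2^{k(\theta-1)}|g|_L,\quad g\in\cH(D,A).
\end{equation}
\end{defi}

These conditions persist when the {\it exponent} $\theta$ or the sets $K$, $L$ are
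enlarged. For $a\in A$, the Dirac measure at $a$, repeated for all $k$, is a
Carleman sequence for $a$ with exponent $0$.

\begin{prop}\label{exist}
Let $\theta,K,L,U$ be as in Proposition \ref{twoconst}. Then every $z\in U$ has a
Carleman sequence with data $(\theta,K,L)$.
\end{prop}

\begin{proof}
Fix $z\in U$ and $k\ge0$, and let $t:=2^k$. On $\cC(K)\times\cC(L)$ consider the
norm
\[
p(\varphi,\psi):=t^\theta|\varphi|_K+t^{\theta-1}|\psi|_L .
\]
By \eqref{tc}, every $g\in\cH(D,A)$ satisfies
\[
|g(z)|\le\big(t^\theta|g|_K\big)^{1-\theta}\big(t^{\theta-1}|g|_L\big)^\theta
\le p(g|_K,g|_L).
\]
So $(g|_K,g|_L)\mapsto g(z)$ is a well-defined linear functional on a subspace of
$\cC(K)\times\cC(L)$. By the Hahn--Banach theorem it extends to a linear functional
$\Lambda$ on the whole space with $|\Lambda|\le p$. Let $\mu^k$ be the measure
representing $\Lambda(\cdot,0)$. Then $\Vert\mu^k\Vert\le t^\theta$, and
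$g(z)-\int g\,d\mu^k=\Lambda(0,g|_L)$ has modulus at most $t^{\theta-1}|g|_L$.
\end{proof}

\subsection{The comparison estimate}
From now on $(D_j,A_j)$ and $f$ are as in the Main Theorem. Note that each slice
$f_{j,a}$ belongs to $\cH(D_j,A_j)$.

A {\it Carleman system} at $z=(z_1,\dots,z_N)$ is an $N$-tuple
$\mu=(\mu_1,\dots,\mu_N)$, where $\mu_j$ is a Carleman sequence for $z_j$ with
data $(\theta_j,K_j,L_j)$, such that
\[
\theta:=\theta_1+\dots+\theta_N<1 .
\]
For such a system put
\[
I_k(\mu):=\int_{K_1\times\dots\times K_N}f\,d(\mu_1^k\otimes\dots\otimes\mu_N^k).
\]
The data determine a compact subset of $X$,
\[
Y:=\bigcup_{j=1}^N K_1\times\dots\times K_{j-1}\times L_j\times
K_{j+1}\times\dots\times K_N .
\]
Let $\delta(r):=\sup\{|f(x)-f(y)|:\ x,y\in Y,\ |x-y|\le r\}$. Since $f$ is
continuous, $|f|_Y<\infty$ and $\delta(r)\to\delta(0)=0$ as $r\to0$.

\begin{prop}\label{compare}
Let $\mu$ and $\nu$ be Carleman systems at $z$ and $w$ with the same data. Then
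for $k\ge0$ and $l\in\{k,k+1\}$,
\begin{equation}\label{key}
|I_k(\mu)-I_l(\nu)|\le4N\,2^{k\theta}\Big(2^{-k}|f|_Y+\delta(|z-w|)\Big).
\end{equation}
\end{prop}

\begin{proof}
Replacing one factor at a time, we write $I_k(\mu)-I_l(\nu)$ as
\[
\sum_{j=1}^N\int f\,d\big(\nu_1^l\otimes\dots\otimes\nu_{j-1}^l\otimes
(\mu_j^k-\nu_j^l)\otimes\mu_{j+1}^k\otimes\dots\otimes\mu_N^k\big).
\]
In the $j$-th term integrate first in the $j$-th variable. For
$a\in K_1\times\dots\times K_N$, \eqref{carleman} applied to the slice $f_{j,a}$
gives
\begin{align*}
\Big|\int f_{j,a}\,d(\mu_j^k-\nu_j^l)\Big|
&\le2\cdot2^{k(\theta_j-1)}|f|_Y+|f_{j,a}(z_j)-f_{j,a}(w_j)|\\
&\le2\cdot2^{k\theta_j}\Big(2^{-k}|f|_Y+\delta(|z-w|)\Big).
\end{align*}
The product of the other $N-1$ measures has norm at most
$2^{(k+1)(\theta-\theta_j)}\le2\cdot2^{k(\theta-\theta_j)}$. Multiply these two
bounds and sum over $j$.
\end{proof}

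\section{Proof of the Main Theorem and concluding remarks}

Part 2) of Proposition \ref{measure} shows that $X\subset\hX$, that $\hX$ is open
in $\prod(D_j\cup A_j)$, and that $\hXo$ is open. The rest of the proof has six
steps.

\step{1}{Definition of $\hat f$.}

Let $z^0\in\hX$, and choose $\theta_j>\omega(z_j^0,A_j,D_j)$ with
$\theta=\sum\theta_j<1$. Propositions \ref{twoconst} and \ref{exist} give a
neighborhood $U=U_1\times\dots\times U_N$ of $z^0$ in $\hX$, all of whose points
have Carleman systems with the same data $(\theta_j,K_j,L_j)$.

Let $\mu$ be any Carleman system. By \eqref{key} with $\nu=\mu$ and $l=k+1$, the
sequence $I_k(\mu)$ has a limit $I(\mu)$, and
\begin{equation}\label{rate}
|I(\mu)-I_k(\mu)|\le C_\theta\,2^{k(\theta-1)}|f|_Y,\qquad
C_\theta:=\frac{4N}{1-2^{\theta-1}} .
\end{equation}

We claim that $I(\mu)=I(\nu)$ for any two systems at the same point. If they have
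the same exponents, enlarge the compact sets so that all the data agree, and let
$k=l\to\infty$ in \eqref{key}. In general, form a third system $\lambda$ by
taking, for each $j$, whichever of $\mu_j$ and $\nu_j$ has the smaller exponent.
Since exponents may be raised, $\lambda$ is a system with the exponents of $\mu$,
and also one with the exponents of $\nu$. So $I(\mu)=I(\lambda)=I(\nu)$.

For $z\in\hX$ we may therefore define $\hat f(z):=I(\mu)$, where $\mu$ is any
Carleman system at $z$.

\step{2}{$\hat f=f$ on $X$.}

Let $z\in X$. There are $j$ and $a\in\bA$ with $z_i=a_i$ for all $i\ne j$. For
$i\neq j$ use the Dirac measure at $a_i$, with exponent $0$. For $z_j$ use any
Carleman sequence; one exists because $\omega(z_j,A_j,D_j)<1$. By
\eqref{carleman},
\[
I_k(\mu)=\int f_{j,a}\,d\mu_j^k\longrightarrow f_{j,a}(z_j)=f(z).
\]

\step{3}{$\hat f$ is continuous on $\hX$.}

Take $z^0$ and $U$ as in Step 1. By \eqref{key} and \eqref{rate}, for $w\in U$ and
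every $k$,
\[
|\hat f(z^0)-\hat f(w)|\le(2C_\theta+4N)\,2^{k(\theta-1)}|f|_Y
+4N\,2^{k\theta}\delta(|z^0-w|).
\]
Let $w\to z^0$, and then $k\to\infty$.

\step{4}{$\hat f$ is holomorphic on $\hXo$.}

Let $z^0\in\hXo$, and take $U$ and the data as in Step 1. Fix Carleman sequences
$\mu_2,\dots,\mu_N$ with these data for $z_2^0,\dots,z_N^0$. The functions
\[
F_k(z_1):=\int_{K_2\times\dots\times K_N}f(z_1,\cdot)\,
d(\mu_2^k\otimes\dots\otimes\mu_N^k)
\]
are holomorphic on $D_1$, since the integrand is jointly continuous and is
holomorphic in $z_1$. Given $z_1\in U_1$, complete $\mu_2,\dots,\mu_N$ to a system
$\mu$ at $(z_1,z_2^0,\dots,z_N^0)$ with the data of Step 1. Applying
\eqref{carleman} to the slices $f_{1,a}$ and integrating in the other variables,
we get
\[
|F_k(z_1)-I_k(\mu)|\le2^{k(\theta_1-1)}|f|_Y\cdot2^{k(\theta-\theta_1)}
=2^{k(\theta-1)}|f|_Y .
\]
Together with \eqref{rate}, this shows that $F_k\to\hat f(\cdot,z_2^0,\dots,z_N^0)$
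uniformly on $U_1$. So $\hat f$ is holomorphic in $z_1$, and by symmetry in each
$z_j$. A continuous, separately holomorphic function on an open set is holomorphic
(Osgood's lemma). Hence $\hat f\in\cO(\hXo)$.

\step{5}{Uniqueness of the extension.}

Let $F$ be the difference of two extensions, and let $z\in\hX$. Choose
$s_j>\omega(z_j,A_j,D_j)$ with $\sum s_j<1$, and let
$P_j:=\{\omega(\cdot,A_j,D_j)<s_j\}\subset D_j\cup A_j$. Then
$z\in P_1\times\dots\times P_N\subset\hX$.

If all variables but the $j$-th are fixed in their sets $P_i$, then $F$ is
holomorphic on $P_j\cap D_j$. This is clear when the fixed points lie in
$P_i\cap D_i$. As $P_i\cap D_i$ is dense in $P_i$ and $F$ is continuous, the
general case follows by locally uniform convergence.

Now $F=0$ on $\bA$. Proposition \ref{unique}, applied to one variable after
another, gives $F=0$ on $P_1\times\dots\times P_j\times A_{j+1}\times\dots\times A_N$
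for $j=1,\dots,N$. In particular $F(z)=0$.

\step{6}{Proof of estimate \eqref{mainest}.}

Assume $|f|_X<\infty$, and let $z\in\hX$ and $\omega(z)<\theta<1$. By Step 1 there
is a Carleman system at $z$ whose exponents have sum $\theta$. By \eqref{carleman}
and \eqref{rate},
\[
|\hat f(z)|\le2^{k\theta}|f|_{\bA}+C_\theta\,2^{k(\theta-1)}|f|_X,\qquad k\ge0.
\]
If $|f|_{\bA}=0$, this gives $\hat f(z)=0$. Otherwise choose $k\ge0$ with
$2^k\le|f|_X/|f|_{\bA}<2^{k+1}$. Then
\[
|\hat f(z)|\le(1+2C_\theta)\,|f|_{\bA}^{1-\theta}|f|_X^\theta .
\]
The constant does not depend on $f$, so Landau's power trick removes it. Indeed,
by Step 5 the extension of $f^m$ is $\hat f^{\,m}$. Apply the last inequality to
$f^m$, take $m$-th roots, and let $m\to\infty$. Finally let
$\theta\searrow\omega(z)$. This proves \eqref{mainest} and completes the proof of
the Main Theorem. \hfill$\square$

\bigskip

We end with two remarks.

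\medskip

\noindent 1. Smoothness was used twice: for the barrier $b$ in Proposition
\ref{measure}, and for the fact that $V\setminus\overline D\ne\varnothing$ in
Proposition \ref{unique}. A Jordan domain has both properties at every boundary
point $\zeta$. For the barrier take the solution of the Dirichlet problem with
boundary values $|z-\zeta|$; it majorizes $|z-\zeta|$ on $\overline D$. So the
argument also proves Theorem 1.

\medskip

\noindent 2. The measures in \eqref{formula}, unlike Gonchar's kernels, are not
explicit. We have also used the continuity of $f$ on $X$, which is a hypothesis in
\cite{pn1} but is relaxed in \cite{pn2,pn3,nv}. It would be interesting to know
whether the same duality gives short proofs of those more general results, in
particular for measurable boundary sets and angular limits.

\end{document}
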